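\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Der}{\mathcal D}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Wild automorphisms have two wild coordinates]
{Every wild automorphism of $K\langle x,y,z\rangle$
has at least two wild coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16S10. Secondary 16W20, 16Z05.}
\keywords{Free associative algebras, tame and wild automorphisms,
coordinates, peak reduction}

\begin{abstract}
Drensky and Yu showed that, in characteristic $0$, the coordinate $f$ of a
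wild automorphism $(f,g,z)$ of $K\langle x,y,z\rangle$ is wild whenever $f$
is linear in $x$ and $y$. We remove both restrictions. Over any field and for
any automorphism $(f,g,z)$, the coordinate $f$ is tame if and only if the
automorphism is a product of elementary automorphisms fixing $z$. Hence every
wild automorphism of $K\langle x,y,z\rangle$ has at least two wild
coordinates. This solves three problems of Drensky and Yu. We also prove that
a tame coordinate of degree $n$ belongs to a tame automorphism of degree less
than $3n/2$, that the constant $3/2$ is optimal, and that tame coordinates can
be recognized by an algorithm over every constructive perfect field.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field of any characteristic and let $A=K\langle x,y,z\rangle$ be
the free associative algebra of rank three. By a {\it basis} of $A$ we mean a
triple of free generators. An automorphism $\varphi$ is identified with the
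basis $(\varphi(x),\varphi(y),\varphi(z))$. An {\it elementary transformation}
replaces one member $f$ of a basis with $\alpha f+P$, where
$\alpha\in K^{\ast}$ and $P$ is a polynomial in the other two members. A basis
is {\it tame} if finitely many elementary transformations produce it from
$(x,y,z)$, and {\it wild} otherwise. A basis $(f,g,z)$ is {\it $z$-tame} if
this can be done without ever changing $z$, and {\it $z$-wild} otherwise. The
members of bases are called {\it coordinates}. A coordinate is {\it tame} if it
belongs to some tame basis, and {\it wild} if it belongs to none.

Free associative algebras of rank two have no wild automorphisms, by
Czerniakiewicz \cite{Cz} and Makar-Limanov \cite{ML}. For the polynomial
algebra $K[x,y,z]$ in characteristic $0$, Shestakov and Umirbaev \cite{SU}
proved that $z$-wild automorphisms are wild, and Umirbaev and Yu \cite{UY}
proved the same for coordinates. Kuroda \cite{K2} has recently established the
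wildness of the Nagata automorphism in characteristic at least $7$.

For the algebra $A$ in characteristic $0$, Umirbaev \cite{U} proved the
wildness of the $z$-wild automorphisms that are linear in $x,y$. These include
the Anick automorphism, which is the case $m=1$ of
\[
\omega_m=(x+z(xz-zy)^m,\ y+(xz-zy)^mz,\ z).
\]
The main theorem of Drensky and Yu \cite{DY1}, also in characteristic $0$, says
that if $(f,g,z)$ is wild and $f$ is linear in $x,y$, then $f$ is a wild
coordinate. They extended it to the case when $f(0,0,z)=0$ and the part of $f$
linear in $x,y$ is $z$-wild. These proofs pass to the free metabelian algebra
and use the defining relations of the tame group of $K[x,y,z]$. So they give no
information on automorphisms that are trivial modulo the square of the
commutator ideal. Later, Drensky and Yu \cite{DY2} found algorithms for
$z$-tameness over any field, together with $z$-wild automorphisms of this very
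kind, and Belov-Kanel and Yu \cite{BY} proved that automorphisms fixing $z$ are
stably tame. The following questions were raised in \cite{DY1}.

\begin{problem}\label{questions}
{\rm (i)} For $m>1$, are $\omega_m(x)$ and $\omega_m(y)$ wild coordinates?

{\rm (ii)} If $(f,g,z)$ is wild, must $f$ and $g$ be wild?

{\rm (iii)} Must at least two members of a wild basis of $A$ be wild?
\end{problem}

We answer all three in the affirmative, over every field.

\begin{theorem}\label{main}
Let $K$ be any field and let $(f,g,z)$ be an automorphism of
$K\langle x,y,z\rangle$. The following conditions are equivalent:

{\rm (i)} $f$ is a tame coordinate;

{\rm (ii)} $(f,g,z)$ is tame;

{\rm (iii)} $(f,g,z)$ is $z$-tame.

\noindent Consequently, every wild automorphism of $K\langle x,y,z\rangle$,
whether or not it fixes a variable, has at least two wild coordinates.
\end{theorem}

The theorem of \cite{DY1} yields an algorithm that recognizes the tame
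coordinates among the polynomials linear in $x,y$. Our second result deals with
arbitrary polynomials.

\begin{theorem}\label{second}
{\rm (i)} Over any field, a tame coordinate $f$ of $A$ belongs to a tame basis
all of whose members have degree less than $\frac32\deg f$. The constant
$\frac32$ cannot be lowered.

{\rm (ii)} Over any constructive perfect field there is an algorithm that
decides whether a given element of $A$ is a tame coordinate.
\end{theorem}

The proofs use neither the commutative theory nor the metabelian quotient. We
carry out a peak reduction in $A$ itself, measuring a basis by the degrees of
its {\it dual} derivations, in the calculus of Dicks and Lewin \cite{DL}. For
this measure, all transformations that we need are triangular. Two reductions
of one basis can conflict in just one way, and an induction rules that conflict
out.

Several ideas have commutative origins. The strategy, and the prototypes of
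Lemmas \ref{low} and \ref{parachute}, are due to Shestakov and Umirbaev
\cite{SU} and Kuroda \cite{K1}. They appear in Lamy's account \cite{L} as the
principle of two maxima and the parachute inequality. Bases with weights are
used by Lamy and Przytycki \cite{LP}. Lemma \ref{no cusp} is a variation on the
degree estimates of Makar-Limanov and Yu \cite{MY} and Li and Yu \cite{LY}.

\section{Derivatives and degree estimates}

Fix a basis $(x_1,x_2,x_3)$ of $A$, possibly a wild one. We grade $A$ by
$\deg x_i=w_i$ in one of two ways.

\smallskip
(S) Degrees lie in $\Gamma=\mathbb N$, and $w_1=w_2=w_3=\eps=1$.

(L) Degrees lie in $\Gamma=\mathbb N^2$, ordered lexicographically, and
$w_1=w_2=\eps=(0,1)$, $w_3=(1,0)$.

\smallskip
\noindent In both cases $\Gamma$ is well ordered and $\eps$ is its least
positive element. Put $w=w_1+w_2+w_3$. A bar denotes the leading homogeneous
component, and $e_f=\deg f$. We write $e_p\mid e_q$ if $e_q$ is an integer
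multiple of $e_p$. A pair $p,q$ of nonconstant elements is {\it cuspidal} if
$\bar p,\bar q\in K[t]$ for some homogeneous $t$, while $e_p\nmid e_q$ and
$e_q\nmid e_p$.

We use two standard facts on nonconstant homogeneous $f,g\in A$, see \cite{C}.
If $Af\cap Ag\ne0$ and $e_f\le e_g$, then $g\in Af$. Either $f,g$ freely
generate a free subalgebra, or $f,g\in K[t]$ for some homogeneous $t$.

Let $R=A\otimes_KA^{\rm op}$. It is a graded domain with group of units
$K^{\ast}$. Put
\[
\Delta f=f\otimes1-1\otimes f,\qquad
\Phi_k(f)=\sum_{i=0}^{k-1}f^i\otimes f^{k-1-i}.
\]
Then $\Delta(fg)=(f\otimes1)\Delta g+(1\otimes g)\Delta f$ and
$\Delta(f^k)=\Phi_k(f)\Delta f$. For every basis $F=(f_1,f_2,f_3)$, the left
ideal $\Omega$ generated by $\Delta A$ is a free $R$-module on the
$\Delta f_i$. The coefficients in
\[
\Delta P=\sum_iP_{f_i}\Delta f_i
\]
are the partial derivatives of \cite{DL}. Explicitly, each factorization
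$uf_iv$ of a word in the members of $F$ contributes $u\otimes v$. Thus
$P_{f_i}=\alpha\in K$ if and only if $P-\alpha f_i$ does not involve $f_i$. In
particular, as noted in \cite{DY1}, two bases with two common members differ by
an elementary transformation.

\begin{lemma}\label{syzygy}
Let $f,g$ be nonconstant and homogeneous, and let $U\Delta f=V\Delta g\ne0$
with $U,V\in R$. Then $f=\alpha t^k$ and $g=\beta t^m$, where $t$ is
homogeneous and $\gcd(k,m)=1$, and
\[
U=\beta E\Phi_m(t),\qquad V=\alpha E\Phi_k(t)
\]
for some $E\in R$. In particular, $\Delta g\in R\Delta f$ implies $g\in K[f]$.
\end{lemma}

\begin{proof}
Assume $e_f\le e_g$. The terms of highest degree in the first tensor factor
show that $Af\cap Ag\ne0$, so $g=uf$. If $u\notin K$, then
\[
(U-V(u\otimes1))\Delta f=V(1\otimes f)\Delta u\ne0.
\]
By induction on $e_f+e_g$, the elements $f,u$, and hence $f,g$, are scalar
multiples of powers of one element. We may take the exponents $k,m$ coprime.
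Now $\alpha U\Phi_k(t)=\beta V\Phi_m(t)$. The elements $\Phi_k(t),\Phi_m(t)$
are coprime in the polynomial ring $K[t\otimes1,1\otimes t]$. Moreover, $R$ is
a flat right module over this ring, because $A$ is torsion free over $K[t]$ on
both sides. This gives $E$. If $V=1$, then $k=1$.
\end{proof}

\begin{lemma}\label{dominant}
Let $F$ be a basis, $P\notin K$, and
$\lambda=\max_{f\in F}(\deg P_f+e_f)$. Then $\deg P\le\lambda$.

{\rm (i)} If the maximum is attained by a single $f$, then $\deg P=\lambda$,
$\bar P=\gamma\bar f^k$ and $\overline{P_f}=\gamma\Phi_k(\bar f)$ for some
$\gamma\in K^{\ast}$ and $k\ge1$.

{\rm (ii)} If $\deg P=\lambda$ and all $\bar f$, $f\in F$, lie in $K[u]$ with
$u$ homogeneous, then $\bar P\in K[u]$.
\end{lemma}

\begin{proof}
Take the component of degree $\lambda$ in $\Delta P=\sum P_f\Delta f$ and apply
the last assertion of Lemma \ref{syzygy}.
\end{proof}

Let $\Der=\operatorname{Hom}_R(\Omega,R)$, a free right $R$-module. We write
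$D(P)$ for $D(\Delta P)$. Call $D$ homogeneous of degree $n$ if each $D(x_i)$
is homogeneous of degree $n+w_i-w$. Then
\begin{equation}\label{degree of D}
\deg D\ge2\eps\quad(D\ne0),\qquad \deg D(P)\le\deg D+\deg P-w.
\end{equation}
A basis $F$ of $A$ has a {\it dual basis} $(D_f)_{f\in F}$ of $\Der$, given by
$D_f(P)=P_f$. If $F=(p,q,r)$, then $D_rR$ is the annihilator of
$K\langle p,q\rangle$. So this subalgebra determines $D_r$ up to a scalar. When
the members are numbered, we use the subscript $i$ in place of $f_i$. The dual
basis of
\begin{equation}\label{triangular}
F'=(f_1+P(f_2,f_3),\ f_2+G(f_3),\ f_3)
\end{equation}
is
\begin{equation}\label{dual}
D_1'=D_1,\qquad D_2'=D_2-D_1P_2,\qquad D_3'=D_3-D_1P_3-D_2'G_3.
\end{equation}
For $f\in F$ put
\[
n_f=\deg D_f,\qquad \ell_f=n_f+e_f,\qquad \ell=\ell(F)=\max_{f\in F}\ell_f.
\]
We call $f$ {\it low} in $F$ if $\ell_f<\ell$. Since $D_f(f)=1$, we have
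$\ell_f\ge w$. The element $\sum_fD_f\Delta f$ of $\Der$ is the inclusion
$\Omega\subset R$, which has degree $w$. Therefore
\begin{equation}\label{maxima}
\sum_{\ell_f=\ell}\bar D_f\Delta\bar f=0\qquad\text{whenever }\ell>w.
\end{equation}
In particular, {\it a basis has at most one low member}.

\begin{lemma}\label{low}
Let $r$ be low in the basis $(p,q,r)$, and let $e_p\le e_q$. Then
\[
\bar p=\alpha t^k,\quad \bar q=\beta t^m,\quad
\bar D_q=\alpha E\Phi_k(t),\quad \bar D_p=-\beta E\Phi_m(t),
\]
where $\gcd(k,m)=1$ and $E\in\Der$. One of the following holds.

{\rm (i)} $\bar q=\gamma\bar p^m$. Replacing $q$ with $q-\gamma p^m$ lowers
$e_q$ and $n_p$ and does not change $D_q$ and $D_r$.

{\rm (ii)} The pair $p,q$ is cuspidal and $\bar D_p\notin\bar D_qR$.
\end{lemma}

\begin{proof}
By (\ref{maxima}), $\bar D_p\Delta\bar p+\bar D_q\Delta\bar q=0$. Apply Lemma
\ref{syzygy} to each component. If $k=1$, then
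$\bar D_p=-\gamma\bar D_q\Phi_m(\bar p)$, and (i) follows from (\ref{dual}).
If $k>1$, then the pair is cuspidal, so $\Delta\bar q\notin R\Delta\bar p$ and
$\bar D_p\notin\bar D_qR$.
\end{proof}

We call the transformation in (i) the {\it power reduction}.

\begin{lemma}\label{parachute}
Let $(p,q,r)$ be a basis and let $Q\in K\langle p,q\rangle\setminus K[p]$. Then
\[
n_r+\deg Q_q\le e_p+\deg Q.
\]
In particular, $n_r\le e_p+e_q$.
\end{lemma}

\begin{proof}
It suffices to treat positive integer weights $w_i$, since (L) follows by
taking the weights $(1,1,N)$ with $N$ large. The algebra $R$ lies in the group
algebra of a product of two free groups, which is an orderable group. By the
Malcev--Neumann theorem, $R$ embeds in a division ring $\mathbb F$. Let
$\Lambda=\mathbb F[T]$ with $T$ central. Embed $R$ in $\Lambda$ by sending each
homogeneous $a$ to $aT^{\deg a}$, and put $M=\Lambda\otimes_R\Omega$.

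Choose $i$ with $\deg D_r(x_i)=n_r+w_i-w$. Let $M'$ be the submodule generated
by $\Delta p,\Delta Q,\Delta x_i$. In the basis $\Delta p,\Delta q,\Delta r$
these generators form a triangular matrix with diagonal $1,Q_q,D_r(x_i)$. Hence
they are independent, and
\[
\dim_{\mathbb F}M/M'=\deg Q_q+n_r+w_i-w.
\]
Now give $T^s\Delta x_j$ the degree $s+w_j$. For large $d$, the part of $M$ of
degree less than $d$ has dimension $3d-w$. It contains
$3d-(e_p+\deg Q+w_i)$ independent elements of $M'$. So
$\dim_{\mathbb F}M/M'\le e_p+\deg Q+w_i-w$, as required.
\end{proof}

For a subalgebra $C$ of $A$, a nonconstant element of $C\otimes C^{\rm op}$ has
degree at least the minimal degree of a nonconstant element of $C$. To see this,
choose a linear basis of $C$ whose leading components are linearly independent.

\begin{corollary}\label{least}
Let $(p,q,r)$ be a basis with $p,q$ cuspidal, $e_p<e_q$ and $n_r>e_p$. Then
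all nonconstant elements of $K\langle p,q\rangle$ have degree at least $e_p$.
\end{corollary}

\begin{proof}
Let $Q$ be a nonconstant element of minimal degree, and suppose $\deg Q<e_p$.
Then $Q\notin K[p]+Kq$, so $Q_q$ is nonconstant and $\deg Q_q\ge\deg Q$. Lemma
\ref{parachute} gives $n_r\le e_p$, a contradiction.
\end{proof}

\begin{lemma}\label{no cusp}
In the grading {\rm (L)}, let $(p,q,r)$ be a basis with $e_r=\eps$. Then the
pair $p,q$ is not cuspidal.
\end{lemma}

\begin{proof}
Suppose that it is, with $\bar p,\bar q\in K[t]$, and put $\rho=e_p+e_q$. One
of $p,q$ involves $x_3$, hence so does $t$. Thus $t$ and $\bar r$ generate a
free algebra. In a word in $p,q,r$ of degree less than $\rho$, each maximal
subword free of $r$ is either $q$ or a power of $p$. So such words have
linearly independent leading components.

Choose $v\notin K+Kr$ of degree $\eps$, and write it as a linear combination of
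words in $p,q,r$. Let $u$ be a word of the largest degree that occurs. If
$\deg u<\rho$, then $\deg u=\deg v=\eps$ and $v\in K+Kr$. Hence
$\deg u\ge\rho$. Reading from the left, cut $u$ as
\[
u=u_0g_1u_1\cdots g_ku_k,\qquad g_j\in\{p,q,r\},
\]
with $\deg u_j<\rho$ for $0\le j\le k$ and $\deg(u_{j-1}g_j)\ge\rho$ for
$1\le j\le k$. Then $k\ge1$ and $\deg u\ge k\rho$.

Differentiate $v$ by $g_1$, then differentiate the last tensor factor by $g_2$,
and so on. We obtain $v'\in A^{\otimes(k+1)}$. Its component of multidegree
$(\deg u_0,\ldots,\deg u_k)$ is a combination of linearly independent tensors
of leading components of words, and $\bar u_0\otimes\cdots\otimes\bar u_k$
occurs in it. So $\deg v'\ge k\rho-\sum e_{g_j}$. On the other hand,
$n_{g_j}\le\rho+\eps-e_{g_j}$ by Lemma \ref{parachute}, and
(\ref{degree of D}) gives
\[
\deg v'\le\eps+k(\rho+\eps-w)-\sum e_{g_j}.
\]
Thus $k(w-\eps)\le\eps$, which is false.
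\end{proof}

\section{Proof of main results}

A {\it weighted basis} $(F,\delta)$ is a basis $F$ together with weights
$\delta_i\in\Gamma$ such that $\delta_i\ge n_i$. Its {\it state} is the
function $\nu$ on $\Der$ defined by
\[
\nu\Bigl(\sum D_ia_i\Bigr)=\max_i(\delta_i+\deg a_i).
\]
Clearly $\nu\ge\deg$. We say that $F$ is a {\it basis of $\nu$}. The associated
graded module $\gr_\nu\Der$ is free over $R$ on the classes $\xi_i=[D_i]$, of
degrees $\delta_i$. So $\nu$ determines the weights up to order. Their sum is
the {\it height} of $\nu$.

Let $S$ be the kernel of the natural map from $\gr_\nu\Der$ to
$\gr_{\deg}\Der=\Der$. As $\Der$ is torsion free,
\begin{equation}\label{saturated}
\xi a\in S,\quad 0\ne a\in R\quad\Longrightarrow\quad\xi\in S.
\end{equation}
We have $\xi_i\in S$ exactly when $n_i<\delta_i$. In this case we say that $F$
is {\it slack} at $f_i$ and that $\xi_i$ is a {\it slack vector} of $\nu$.

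Number the members of $F$ so that $\delta_1\le\delta_2\le\delta_3$, breaking
ties in any way. The transformation (\ref{triangular}) is {\it admissible} if
\[
\deg P_2\le\delta_2-\delta_1,\qquad
\deg P_3\le\delta_3-\delta_1,\qquad
\deg G_3\le\delta_3-\delta_2.
\]

\begin{lemma}\label{admissible}
The bases of $\nu$ are obtained from $F$ by an admissible transformation,
followed by affine transformations within the groups of members of equal
weight. All bases so obtained are bases of $\nu$. Every slack vector is
proportional to one that occurs in an admissible transform of $F$.
\end{lemma}

\begin{proof}
These transformations preserve $\nu$, by (\ref{dual}). Conversely, let
$(F',\delta)$ have the state $\nu$. From $D_j=\sum_iD_i'(f_i')_{f_j}$ we get
$\deg(f_i')_{f_j}\le\delta_j-\delta_i$. So $f_i'$ is a linear combination of
the members of $F$ of weight $\delta_i$, plus a polynomial in those of larger
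weight. This proves the first assertion.

Hence a slack vector is a linear combination over $K$ of dual classes of equal
weight for some admissible transform of $F$. A further unitriangular linear
transformation turns it, up to a scalar, into one of the dual classes.
\end{proof}

If $F$ is a slack basis of $\nu$, we can lower some of its weights. The states
obtained in this way are the {\it successors} of $\nu$. A state without
successors is {\it terminal}. Every chain of successors is finite.

For a basis $F$, let $\nu_F$ be the state with weights $\delta_i=n_i$. Unless
other weights are specified, the words ``admissible'' and ``slack'' for
transforms of $F$ refer to $\nu_F$. Note that a power reduction leads to a
basis of $\nu_F$. The {\it size} of $F$ is the pair $(\sum n_i,\sum e_i)$.
Sizes are well ordered lexicographically, and a slack basis of $\nu_F$ is
smaller than $F$.

\begin{lemma}\label{root}
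In the grading {\rm (L)}, let $\zeta\in\{x_1,x_2\}$. Suppose that
$F=(p,q,\zeta)$ cannot be made smaller by any sequence of elementary
transformations keeping $\zeta$. Then $\nu_F$ is terminal. In every basis of
$\nu_F$, the element $\zeta$ is an affine combination of the members of maximal
weight.
\end{lemma}

\begin{proof}
By Lemmas \ref{low} and \ref{no cusp}, $\zeta$ is not low. As $e_\zeta=\eps$,
it follows that $n_\zeta\ge n_p,n_q$. Number $\zeta$ last. Then the admissible
transforms keep $\zeta$, so none of them is slack. Both assertions follow from
Lemma \ref{admissible}.
\end{proof}

We now fix a terminal state $\nu_0$, called the {\it root}. In the grading (L)
it is any state given by Lemma \ref{root}. In the grading (S) it is the state of
$(x_1,x_2,x_3)$ with weights $(2,2,2)$, whose bases consist of elements of
degree $1$. No basis of $\nu_0$ contains a cuspidal pair $p,q$. For (S) this is
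clear. For (L) we would have $\zeta\notin K+Kp+Kq$ by degrees, so $(p,q,\zeta)$
would be a basis, contrary to Lemma \ref{no cusp}.

A state is {\it good} if every maximal chain of successors starting from it ends
at $\nu_0$. A basis $F$ is {\it good} if $\nu_F$ is good. In that case all bases
of $\nu_F$ are good, and either $\nu_F=\nu_0$ or $F$ has a slack admissible
transform. We first study good bases, and then show that elementary
transformations preserve goodness.

\begin{proposition}\label{cusp}
Let $F=(p,q,r)$ be a good basis in which the pair $p,q$ is cuspidal and
$e_p<e_q$. Put $\mu=\max(e_p,\,e_q-\frac12e_p)$. Then:

{\rm (i)} $n_r>\mu$;

{\rm (ii)} if $r$ is low, then $n_q>e_p+\mu$ and $n_r\le n_q$.
\end{proposition}

Observe that $\mu\ge\frac23e_q$. The inequality $n_q>e_p+\mu$ gives
$\ell>e_p+e_q$ and, by Lemma \ref{parachute},
\begin{equation}\label{large}
\deg Y>\mu\ \text{ for all }Y\in K\langle p,r\rangle\setminus K[p];
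\quad\text{in particular, }e_r>\mu.
\end{equation}

\begin{proof}
We use induction on the size of $F$. As noted above, $\nu_F\ne\nu_0$.

\smallskip
{\it Part 1: $r$ is low.} Here $n_q<n_p$. Number the members so that $r$ comes
last among those of its weight, and take a slack admissible transform
\[
F'=(p+G(r),\ q+Q(p,r),\ r+P(p,q)).
\]
Each added polynomial involves only members that come later in the numbering.
As $\ell_r<\ell$, admissibility gives
\[
\deg G<e_p,\qquad \deg Q_r+e_r<e_q,\qquad \deg Q_p+e_p\le e_q.
\]
Equality in the last place would imply $e_p\mid e_q$, by Lemma
\ref{dominant}(i). Therefore $\deg Q<e_q$ and $\deg(D_qQ_p)<n_p$. So $p+G$ and
$q+Q$ have the leading components $\bar p$ and $\bar q$. Assertion (i) for $F'$
now gives (i) for $F$.

To prove (ii), consider the basis $F''=(p+G,q+Q,r)$ of $\nu_F$. It has the same
degrees and the same $n_p,n_q$ as $F$, and $r$ is low in it.

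Suppose that $F''$ is slack, necessarily at $r$. By induction $n_q>e_p+\mu$, so
(\ref{large}) holds. Then $n_r<\ell-e_r<n_p$, so $G$ is constant and
$\bar D_r=\bar D_q\overline{Q_r}$. Moreover,
\[
\deg Q_r=n_r-n_q<e_q-e_r<e_p.
\]
By (\ref{large}), the nonconstant elements of $K\langle p,r\rangle$ have degree
at least $e_p$. Hence $Q_r$ is constant and $n_r=n_q$. This proves (ii).

If $F''$ is not slack, we replace $F$ with $F''$ and assume $F'=(p,q,r+P)$. By
(i), it suffices to show that $n_q\ge n_r+e_p$. If $P_q\ne0$ and
$\deg P_q=n_q-n_r$, then this degree is positive by our numbering. It is then at
least $e_p$, by (i) and Corollary \ref{least}.

Otherwise $F'$ is slack only at $p$, and $\deg P_p=n_p-n_r>0$. By Lemma
\ref{dominant}(i), $\bar P=\gamma\bar p^k$ with $k\ge2$ and
$ke_p=\ell-n_r>e_r$. If $ke_p\ge e_p+e_q$, then $n_q=\ell-e_q\ge n_r+e_p$, as
required. If $ke_p<e_p+e_q$, then the pair $q,r+P$ is cuspidal and $p$ is low
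in $F'$. Now (\ref{large}) for $F'$ gives $e_p>\min(e_q,ke_p)$, which is
absurd.

\smallskip
{\it Part 2: $r$ is not low.} We have to prove (i). If $\ell_p=w$, then
$\bar D_p(\bar p)=1$, which is impossible because $\bar p$ is a multiple of a
proper power. So (\ref{maxima}) applies. By Lemma \ref{syzygy},
$\bar p,\bar q,\bar r\in K[u]$ for some homogeneous $u$. Also
\begin{equation}\label{two bounds}
n_r\ge n_q+e_q-e_r,\qquad n_r\ge n_p+e_p-e_r.
\end{equation}
We first settle three situations.

(a) {\it Some basis $(p,q,r')$ of $\nu_F$ has $e_{r'}<e_r$.} Then (i) holds by
induction.

(b) {\it $e_r\mid e_p$.} If also $e_r\mid e_q$, then
$n_r>e_q-e_r\ge\mu$. Otherwise the pair $r,q$ is cuspidal. By
(\ref{two bounds}), it lies in a smaller basis $(p-\gamma r^k,q,r)$ of $\nu_F$.
By induction $n_p>\max(e_r,e_q-\frac12e_r)$, and (\ref{two bounds}) gives
$n_r>\mu$.

(c) {\it The pair $p,r$ is cuspidal and {\rm (i)} is known for it.} Then
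$n_q>e_r-\frac12e_p$ and $n_q>\min(e_p,e_r)$. By (\ref{two bounds}),
$n_r>e_q-\frac12e_p$. Also $n_r>e_p$, provided that $e_r\le e_q$ or
$\ell>e_p+e_r$. So (i) holds under either of these conditions.

Suppose that $p$ is low. If $q,r$ is cuspidal, then Part 1 gives
$\ell>e_q+e_r$, so $n_r>e_q>\mu$. If $e_q\mid e_r$, the power reduction gives
(a). If $e_r\mid e_q$, then $e_p\nmid e_r$, and the power reduction of $q$ gives
a smaller basis containing $p,r$. So (b) or (c) applies.

Suppose that $q$ is low. If $e_p\mid e_r$ or $e_r\mid e_p$, then (a) or (b)
applies. Otherwise Part 1 gives (i) for the pair $p,r$, as well as
$\ell>e_p+e_r$. So (c) applies.

Finally, suppose that no member is low. If $e_p\mid e_r$, then subtracting a
multiple of a power of $p$ from $r$ gives (a). By (b), we may thus assume that
$p,r$ is cuspidal. Take a slack admissible transform $(p',q',r')$. The
polynomial added to a member $f$ involves only members of degree at most $e_f$,
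and its number $\lambda$ from Lemma \ref{dominant} is at most $e_f$. By Lemma
\ref{dominant}(ii), either $\deg f'<e_f$ or $\bar f'$ is proportional to
$\bar f$. The degree of $p$ cannot drop, because $e_r\nmid e_p$. If the degree
of $q$ does not drop, then (i) follows by induction. If it does, then $q'-q$
involves $r$, so $e_r\le e_q$. In this case $(p,q',r)$ is a smaller basis of
$\nu_F$, and (c) applies.
\end{proof}

Call a basis $F$ containing $r$ {\it $r$-minimal} if no smaller basis of $\nu_F$
contains $r$. Every good basis containing $r$ leads to a good $r$-minimal one in
finitely many such steps.

\begin{proposition}\label{minimal}
Let $F=(p,q,r)$ be good and $r$-minimal, with $n_q\le n_p$. Then one of the
following holds:

{\rm (i)} $e_p,e_q\le e_r$;

{\rm (ii)} $r$ is low and the pair $p,q$ is cuspidal;

{\rm (iii)} the grading is {\rm (L)}, and $e_r=\eps$ or $n_q\le e_r+\eps$.
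\end{proposition}

\begin{proof}
Assume that all three fail. By Lemma \ref{low} and minimality, $r$ is not low.
If $n_r>n_p$, then all admissible transforms keep $r$. So $\nu_F=\nu_0$, and
$r$ is the only member of maximal weight. This gives (i) or (iii). Hence
$n_r\le n_p$. Since $\ell_r=\ell$ and (i) fails, we obtain
\[
e_p\le e_r<e_q,\qquad n_q<n_r\le n_p.
\]

Let $B=K\langle p,r\rangle$. Consider the family of all good bases
$F^{\ast}=(a,q^{\ast},b)$ such that
\[
K\langle a,b\rangle=B,\qquad e_a,e_b\le e_r,\qquad q^{\ast}\in q+B,\qquad
\nu_{F^{\ast}}\le\nu_F.
\]
It contains $F$. In each of these bases the element dual to $q^{\ast}$ is $D_q$.
Write $q^{\ast}=q+Q$. When $D_p$ and $D_r$ are expressed in the dual basis of
$F^{\ast}$, the coefficients of $D_q$ are $Q_p$ and $Q_r$. So
$\nu_{F^{\ast}}\le\nu_F$ implies $n_q+\deg Q_p\le n_p$ and
$n_q+\deg Q_r\le n_r$. Thus $(p,q^{\ast},r)$ is a basis of $\nu_F$. By
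minimality,
\begin{equation}\label{stay}
(p,q^{\ast},r)\text{ is not slack},\qquad e_{q^{\ast}}\ge e_q>e_r.
\end{equation}

No member of the family has $\nu_{F^{\ast}}=\nu_0$. For (S) this follows from
$e_{q^{\ast}}>1$. For (L), note that $q^{\ast}$ cannot have maximal weight,
since otherwise $a$ and $b$ would both be low. So $\zeta$ would be an affine
combination of $a,b$. Then $B$ would be generated by $\zeta$ and one of $a,b$,
and Lemma \ref{parachute} would give $n_q\le e_r+\eps$.

In particular, $F$ has a slack admissible transform, which cannot keep $r$.
Hence $n_r<n_p$, and the transform has the form $(p,q+Q(p,r),r+G(p))$. It
ceases to be slack when $G$ is omitted, so $\deg G_p=n_p-n_r>0$. Therefore
\begin{equation}\label{half}
2e_p\le\deg G=\ell_p-n_r\le e_r.
\end{equation}

Now take $F^{\ast}$ of least size in the family, with $n_b\le n_a$. We claim
that $b$ is low in $F^{\ast}$. If $n_b\le n_q$, this follows from
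$e_b<e_{q^{\ast}}$. Otherwise $F^{\ast}$ has a slack admissible transform
$(a,q^{\ast}+Q^{\ast},b+H(a))$. It lies outside the family, so
$\deg H>e_r\ge e_b$. Then $\ell_a\ge n_b+\deg H>\ell_b$, which proves the claim.

A power reduction of $q^{\ast}$ would stay in the family. Hence the pair
$a,q^{\ast}$ is cuspidal. By Proposition \ref{cusp} and (\ref{large}), we have
$n_b\le n_q$, and all elements of $B\setminus K[a]$ have degree greater than
$\frac23e_{q^{\ast}}>\frac12e_r$. By (\ref{half}), $p\in K[a]$. As
$p_aD_p(a)=1$, the element $p$ is an affine function of $a$. So the element dual
to $b$ in $F^{\ast}$ is proportional to the element dual to $r$ in
$(p,q^{\ast},r)$. By (\ref{stay}), $n_r=n_b\le n_q$, a contradiction.
\end{proof}

\begin{theorem}\label{unique}
Every basis obtained from a basis of $\nu_0$ by elementary transformations is
good.
\end{theorem}

\begin{proof}
Two bases that differ by an elementary transformation belong to a common state:
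give their two common members equal and sufficiently large weights. Successors
of good states are good. So it suffices to prove that {\it a state $\nu$ with a
good successor is good}. We use induction on the height of $\nu$.

By induction, a successor obtained from a slack basis $F$ of $\nu$ is good if
and only if $F$ is good. Thus one slack basis of $\nu$ is good, and we must show
that all of them are.

Suppose that $F$ and $F'$ have proportional slack vectors, say
$[D_i]=[\gamma D_j']$. Lower the corresponding weight in both bases to
\[
\max(n_i,\ n_j',\ \nu(D_i-\gamma D_j'))<\delta_i.
\]
The two resulting states coincide, as one sees by evaluating each of them on the
other dual basis. So $F$ is good if and only if $F'$ is good. We may therefore
speak of good slack vectors. Two slack vectors that occur in the same basis are
both good or both not good. Let $\delta_1\le\delta_2\le\delta_3$.

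\smallskip
{\it Case 1: $S$ contains an element $\eta\ne0$ of degree $\delta_1$.} For any
basis of $\nu$, it is a linear combination over $K$ of the $\xi_i$ of degree
$\delta_1$. So every slack vector is proportional to $\eta$ or, after a linear
transformation, occurs together with $\eta$ in one basis. This finishes Case 1.
From now on $S$ has no such element.

\smallskip
{\it Case 2: $\delta_1=\delta_2<\delta_3$.} By Lemma \ref{admissible} and
(\ref{dual}), two slack vectors, suitably scaled, differ by an element
$(\alpha\xi_1+\beta\xi_2)\Phi_k(\bar f_3)$. It is zero by (\ref{saturated}).

\smallskip
{\it Case 3: $\delta_1<\delta_2$, and there is a slack vector $\eta$ of degree
$\delta_2$.} Let $\xi$ be any slack vector. If $\xi$ and $\eta$ are proportional
modulo $\xi_1R$, then they are proportional, by (\ref{saturated}). Otherwise we
can choose a basis $F$ of $\nu$ with $\xi=\xi_3$ and
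$\eta\equiv\xi_2\pmod{\xi_1R}$. By Lemma \ref{admissible},
$\eta=[D_2-D_1P_2]$ for some $P\in K\langle f_2,f_3\rangle$. We look for a basis
in which both $\xi$ and $\eta$ occur.

If $\deg P_2<\delta_2-\delta_1$, then $F$ is such a basis. So let
$\deg P_2=\delta_2-\delta_1$. Then $n_2=\delta_2$ and
$\bar D_2=\bar D_1\overline{P_2}$. By Lemma \ref{dominant}(i), we can subtract
from $P$ a polynomial in $f_3$ so that $\deg P_3+e_3\le\deg P_2+e_2$. If now
$\deg P_3<\delta_3-\delta_1$, then $(f_1+P,f_2,f_3)$ is the required basis.
Otherwise
\[
\ell_3<\delta_3+e_3\le\delta_2+e_2=\ell_2,
\]
so $f_3$ is low. Since $\bar D_2\in\bar D_1R$, Lemma \ref{low} provides a power
reduction of $f_1$ by $f_2$. It preserves $\xi_3$ and produces a slack vector
congruent to $\xi_2$ modulo $\xi_1R$. This vector is $\eta$, by
(\ref{saturated}).

\smallskip
{\it Case 4: $\delta_1<\delta_2<\delta_3$, and all slack vectors have degree
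$\delta_3$.} Let $F=(f_1,f_2,f_3)=(q,p,r)$ be a good slack basis. Thus
$n_q=\delta_1$ and $n_p=\delta_2$, and the same holds in all bases of $\nu$. We
show that the slack vector is unique up to a scalar.

Suppose that an admissible transform $F'=(q',p',r)$, with $q'=q+Q(p,r)$ and
$p'=p+G(r)$, has a different slack vector. By (\ref{dual}) and
(\ref{saturated}), both $D_qQ_r$ and $D_p'G_r$ have degree $\delta_3$, and
\begin{equation}\label{conflict}
\bar D_q\overline{Q_r}+\bar D_p'\overline{G_r}=0.
\end{equation}
So $\bar G=\gamma\bar r^j$, where $j\ge2$ and $n_p+je_r=\delta_3+e_r$.

In either of $F$ and $F'$, if the middle member has degree at least $je_r$, then
$r$ is low. The other two members then form a cuspidal pair, since a power
reduction would give a slack vector of degree $\delta_2$. For the good basis $F$
this is impossible, because (\ref{large}) would give $e_r>e_p$. So $e_p<je_r$
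and $\bar p'=\bar G$. Hence $r$ is low in $F'$ and the pair $p',q'$ is cuspidal.
In the grading (L) this forces $e_r>\eps$, by Lemma \ref{no cusp}.

Multiply (\ref{conflict}) on the right by $\Delta\bar r$ and compare with
(\ref{maxima}) for $F'$. We get $\Delta\bar q'=\overline{Q_r}\Delta\bar r$, so
$\bar q'\in K[\bar r]$. Consequently, the element $t$ of Lemma \ref{low} for
$F'$ has degree at least $e_r$. That lemma and (\ref{degree of D}) give
\begin{equation}\label{gap}
n_q\ge e_r+2\eps,\qquad n_p\ge n_q+e_r,\qquad \bar D_p'\notin\bar D_qR.
\end{equation}
In particular, all elements of $D_p+D_qR$ have degree at least $n_p$.

Pass from $F$ to a good $r$-minimal basis. Each step preserves the annihilator
$D_qR+D_pR$ of $r$. Since $n_q<n_p$, each step replaces $D_q,D_p$, up to order
and scalars, with $D_q$ and an element of $D_p+D_qR$ of degree at most $n_p$. So
$n_q$ and $n_p$ do not change. Apply Proposition \ref{minimal} to the resulting
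basis, again written $(p,q,r)$. In case (i), Lemma \ref{parachute} gives
$n_p\le2e_r$. In case (ii), (\ref{large}) gives $n_p-n_q=e_q-e_p<e_r$. In case
(iii), $n_q\le e_r+\eps$. Each of these contradicts (\ref{gap}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only the implication (i)$\Rightarrow$(iii) requires an argument. Use the grading
(L) for the basis $(x_1,x_2,x_3)=(f,z,g)$.

Choose a $z$-tame basis $(p,q,z)$ of least size. By Lemma \ref{root}, its state
can be taken as the root $\nu_0$. By Theorem \ref{unique}, all tame bases are
good. Now choose a tame basis $F$ of least size among those containing $f$. By
Lemma \ref{root} with $\zeta=f$, the state $\nu_F$ is terminal, so
$\nu_F=\nu_0$. By the same lemma, $f$ is an affine combination of $p,q,z$. As
$f\notin K+Kz$, one of $(f,q,z)$ and $(f,p,z)$ is a $z$-tame basis. It differs
from $(f,g,z)$ by an elementary transformation, and (iii) follows.

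For the last assertion, suppose that two members of a basis $(f,g,h)$ are tame,
say $f$ and $h$. Let $\tau$ be a tame automorphism with $\tau(h)=z$. The first
member of $(\tau(f),\tau(g),z)$ is tame. Hence this basis is tame, and so is
$(f,g,h)$.
\end{proof}

\begin{example}
Let $h(t,z)\in K\langle t,z\rangle$ involve $t$. Drensky and Yu \cite{DY2}
proved that, over any field, the automorphism
\[
(x+zh(xz-zy,z),\ y+h(xz-zy,z)z,\ z)
\]
is $z$-wild. By Theorem \ref{main}, its first two coordinates are wild. The
choice $h=t^m$ solves Problem \ref{questions}(i). The choice $h=[t,z]^m$ gives
wild coordinates congruent to $x$ modulo the $m$-th power of the commutator
ideal. The third coordinate is tame, so the number two in Theorem \ref{main} is
best possible.
\end{example}

\begin{remark}
Theorem \ref{main} does not extend to two fixed variables. As observed in
\cite{DY1}, the Anick automorphism extended to $K\langle x,y,z,t\rangle$ is
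tame, but is not a product of elementary automorphisms fixing both $z$ and $t$.
\end{remark}

\section{Recognizing tame coordinates}

In this section we use the grading (S) for the basis $(x,y,z)$. By Theorem
\ref{unique} and Lemma \ref{admissible}, the good bases are exactly the tame
ones.

Fix a tame coordinate $f$. For each tame basis $(p,q,f)$, the elements $D_p,D_q$
freely generate the annihilator of $f$ in $\Der$. Giving weights to $p$ and $q$
only, we obtain functions on this module, which we call {\it $f$-states}. Slack
vectors and successors are defined as before. As in Lemma \ref{admissible}, the
bases of one $f$-state with $\delta_q<\delta_p$ all determine the same two spaces
\begin{equation}\label{spaces}
Kp+K[f],\qquad Kq+K\langle p,f\rangle.
\end{equation}
If $\delta_q=\delta_p$, they all determine the same space $Kp+Kq+K[f]$.

\begin{lemma}\label{relative}
There is exactly one terminal $f$-state.
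\end{lemma}

\begin{proof}
By Theorem \ref{main}, any two tame bases containing $f$ are connected by
elementary transformations keeping $f$. Fix one terminal $f$-state and repeat
the induction in the proof of Theorem \ref{unique}, now with two weights. Either
Case 1 occurs, or any two slack vectors are proportional modulo $\xi_1R$. In the
latter case they are proportional, by (\ref{saturated}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}{\rm (i)}]
Apply Proposition \ref{minimal} to a tame $f$-minimal basis $(p,q,f)$. Either
$e_p,e_q\le e_f$, or (\ref{large}) gives $e_p<e_q\le\frac32\mu<\frac32e_f$.

For optimality, let $d\ge2$ and put
\[
r=y+x^d,\qquad p=x+r^2,\qquad q=z+r^3,\qquad f=r+[p,q].
\]
The bases $(p,q,r)$ and $(p,q,f)$ are tame. Since
\[
[p,q]=r^2[x,y]+r[x,y]r+[x,y]r^2+[r^2,z]+[x,z],
\]
we have $\deg f=2d+2$. In the basis $(p,q,r)$ we have $D_r(z)=-\Phi_3(r)$, so
$n_r\ge2d+2$. Also $n_q\le3d$ and $n_p\le4d$, by Lemma \ref{parachute}. In the
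basis $(p,q,f)$ the elements dual to $q$ and $p$ are
\[
D_q-D_r\Delta p,\qquad D_p+D_r\Delta q.
\]
Their leading components are $-\bar D_r\Delta(x^{2d})$ and
$\bar D_r\Delta(x^{3d})$. By Lemma \ref{syzygy}, neither is a right multiple of
the other. So the $f$-state whose weights are their degrees is terminal, and its
larger weight is at least $5d+2$.

By Lemma \ref{relative}, every tame basis $(a,b,f)$ has
$\max(n_a,n_b)\ge5d+2$. By Lemma \ref{parachute}, $\max(e_a,e_b)\ge3d$. Finally,
$3d/(2d+2)$ tends to $3/2$ as $d$ grows.
\end{proof}

\begin{lemma}\label{elementary}
Let $F$ be a tame basis that is not affine. Then $\nu_F$ has a smaller basis
obtained from $F$ by adding to one member a polynomial in the other two.
\end{lemma}

\begin{proof}
Assume the contrary, and let $F'$ be a slack admissible transform
(\ref{triangular}). Then $(f_1+P,f_2,f_3)$ is not slack, and
$\deg(f_2+G)\ge e_2$. So $F'$ is slack only at $f_3$, and
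\[
n_2+\deg G=\ell_3,\qquad \deg f_2'\ge\deg G\ge e_3.
\]
Hence $f_3$ is low in $F'$, and $\deg f_1'\ge\deg f_2'\ge e_3$. By
(\ref{large}), the pair $f_1',f_2'$ is not cuspidal. Let $f_1''$ be the result
of the power reduction of $f_1'$. Then $(f_1'',f_2,f_3)$ is a basis of $\nu_F$
that is slack at $f_2$, a contradiction.
\end{proof}

\begin{proposition}\label{descent}
Let $K$ be perfect, with algebraic closure $\bar K$. If $f\in A$ is a tame
coordinate over $\bar K$, then it is a tame coordinate over $K$.
\end{proposition}

\begin{proof}
By Lemma \ref{relative}, the terminal $f$-state over $\bar K$ is invariant under
the Galois group of $\bar K/K$. So are its spaces (\ref{spaces}), or its single
space in the case of equal weights. By Galois descent, these spaces are spanned
by elements of $A$. Hence $f$ belongs to a basis $F$ of $A$ that is tame over
$\bar K$.

If $F$ is not affine, apply Lemma \ref{elementary} over $\bar K$. The polynomial
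$P$ added to $f_i$ satisfies $\deg P_j\le n_j-n_i$ for $j\ne i$, and either
$\deg(f_i+P)<e_i$ or $\deg(D_j-D_iP_j)<n_j$ for some $j$. These conditions are
linear equations over $K$ in the coefficients of $P$. So they have a solution
over $K$. By induction on the size, $F$ is tame over $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}{\rm (ii)}]
By Proposition \ref{descent}, it suffices to decide the question over $\bar K$.
Let $n=\deg f\ge1$.

Suppose that $f$ is a tame coordinate. By part (i) and Lemma \ref{parachute}, it
belongs to a tame basis with $\ell<4n$. Admissible transformations do not
increase $\ell$, by Lemma \ref{dominant}. Each slack one lowers $\sum n_i$, which
is less than $12n$. So fewer than $24n$ elementary transformations lead to an
affine basis, and all $e_i$ and $n_i$ stay below $4n$ on the way.

Thus, for some $s<24n$, there are triples $F^{(0)},\ldots,F^{(s)}$ of polynomials
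and elements $D_i^{(j)}\in\Der$, all of degree less than $4n$, with these
properties:
\begin{itemize}
\item the members of $F^{(0)}$ have degree at most $1$, and $f$ is a member of
$F^{(s)}$;
\item consecutive triples agree in two positions;
\item for each $j$, the matrix $\bigl(D_i^{(j)}(f_k^{(j)})\bigr)_{i,k}$ is the
identity.
\end{itemize}

Conversely, suppose that such data exist. Then $F^{(0)}$ is an affine basis. If
$F^{(j)}=(f_1,f_2,f_3)$ is a basis and, say, $F^{(j+1)}=(g,f_2,f_3)$, then
$g_{f_1}D_1^{(j+1)}(f_1)=1$. So $g_{f_1}$ is a nonzero constant and the step is
elementary. Hence $f$ is a tame coordinate.

There are finitely many choices of $s$ and of the positions. For each choice,
the conditions form an explicit finite system of polynomial equations over $K$
in the unknown coefficients. A Gr\"obner basis computation decides whether it
has a solution in $\bar K$.
\end{proof}

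Our algorithm does not distinguish wild coordinates from polynomials that are
not coordinates, and the proof of Proposition \ref{descent} needs $K$ to be
perfect. This leaves two questions.

\begin{problem}
Is there an algorithm that recognizes all coordinates of
$K\langle x,y,z\rangle$?
\end{problem}

\begin{problem}
Does Proposition \ref{descent} hold over imperfect fields?
\end{problem}

\end{document}
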